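\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\mathrm{Vol}^{d-1}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{A short proof of the regret expansion for\\
weighted nearest neighbour classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Samworth's expansion of the regret of
a weighted nearest neighbour classifier into a variance term and a squared bias
term. Near the decision boundary, we couple the error of the weighted vote with
a variable that stays fixed as the test point crosses the boundary. Integrating
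across the boundary then returns the second moment of this variable, whatever
its distribution. No normal approximation, exponential inequality or tube
formula is needed. Three of the five original conditions on the weights can be
dropped, as can the moment condition on the features. We also show that the
printed statement needs amending in two special cases: when the bias constant
vanishes, and for certain norms without coordinate symmetry.
\end{abstract}

\noindent\emph{AMS subject classification.} 62G20.\\
\emph{Key words and phrases.} Classification, coupling, nearest neighbours,
order statistics, regret.

\section{Introduction}

In supervised classification, labelled examples are used to predict the class
of a new observation $x\in\R^d$. A weighted nearest neighbour classifier ranks
the $n$ examples by their distance from $x$ and holds a vote, in which the
$i$th closest has weight $w_{ni}$. Mild conditions on the weights make its risk
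converge to that of the Bayes classifier [Stone (1977)]. To choose between
weighting schemes, one therefore needs a precise description of the gap between
the two risks, known as the \emph{regret}.

Theorem~1 of Samworth (2012) provides such a description. It states that the
regret is asymptotic to
\begin{equation}\label{gamma}
\gamma_n(\mathbf w_n)=B_1\sum_{i=1}^n w_{ni}^2
 +B_2\biggl(\sum_{i=1}^n\frac{\alpha_iw_{ni}}{n^{2/d}}\biggr)^2,
\qquad \alpha_i=i^{1+2/d}-(i-1)^{1+2/d},
\end{equation}
where $B_1$ and $B_2$ are integrals over the Bayes decision boundary. The
optimal weights found in that paper are obtained by minimising~\eqref{gamma}.
The proof expands the mean of the vote using the density of each neighbour,
summation by parts and binomial tail bounds. It then passes to a tube around
the boundary, using Weyl's formula and Hoeffding's inequality, and applies the
nonuniform Berry--Esseen theorem. Four remainder terms are bounded in a
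supplement.

Our main purpose is to give a simpler proof. It rests on the identity
\begin{equation}\label{key}
\int_{-\infty}^{\infty}2|z|\,\one_{\{z(z+b)<0\}}\,dz=b^2,\qquad b\in\R.
\end{equation}
Think of $1/2+z$ as the probability that the test point belongs to the first
class, and of $b$ as the error in our estimate of this probability. We disagree
with the Bayes classifier when $z$ and $z+b$ have opposite signs, and doing so
costs $2|z|$. Hence, if the distribution of the error does not change as we
cross the boundary, the total cost is the mean squared error. The shape of the
distribution is irrelevant. A coupling shows that the error has the required
stability, and one fourth moment bound justifies passing to the limit.

The argument also gives a stronger theorem, which covers weights for which the
vote is not asymptotically normal. This is stated in Section~\ref{SecMain}.
Section~\ref{SecCases} treats the two special cases in which the statement
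printed in Samworth (2012) is false, and has to be replaced by the version
given here. Complete proofs are in the Appendix.

The expansion for equal weights is due to Hall, Park and Samworth (2008). The
weighted version underlies the work of Sun, Qiao and Cheng (2016) on stability
and of Duan, Qiao and Cheng (2018) on distributed classification. Related
expansions are proved by Xing, Song and Cheng (2019) for interpolating weights,
and by Cannings, Berrett and Samworth (2020) for a locally chosen number of
neighbours and unbounded features. Both proofs retain the original plan of
moment expansions followed by a normal approximation near the boundary. Rates
of convergence under weaker assumptions, without the exact constants, are given
by Chaudhuri and Dasgupta (2014) and D\"oring, Gy\"orfi and Walk (2018).

Several of our ingredients are known. The conditional independence of the
ranked labels given the distances is a standard property of induced order
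statistics [Bhattacharya (1974), Kaufmann and Reiss (1992)]. Biau and Devroye
(2015) make systematic use of uniform order statistics to represent the
distances, and derive pointwise bias and variance expansions for weighted
nearest neighbour regression. Generating labels from common uniform variables
is a device used in Chapter~5 of Devroye, Gy\"orfi and Lugosi (1996). For
kernel estimates of density level sets, Cadre (2006) integrates level by level,
and Qiao (2020) shows that the excess risk is asymptotically a mean squared
error integrated over the boundary, noting the connection with
classification. What we add is the observation that these devices, together
with~\eqref{key}, yield~\eqref{gamma} without identifying the limiting
distribution of the vote or estimating the rate at which it is approached.

\section{Main results}\label{SecMain}

Let $(X,Y),(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of a random pair
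in $\R^d\times\{1,2\}$. Write $\pi=\PP(Y=1)\in(0,1)$ and
$\eta(x)=\PP(Y=1\mid X=x)$. The distribution of $X$ is $\bar P$, and its
conditional distribution given $Y=r$ is $P_r$. Neighbours are defined by an
arbitrary norm $\|\cdot\|$, whose unit ball has volume $a_d$, while $|\cdot|$
is the Euclidean norm. Given $x$, let $Y_{(1)},\ldots,Y_{(n)}$ be the labels in
increasing order of $\|X_i-x\|$, with ties broken by index. (Breaking them at
random gives the same distribution.) For deterministic nonnegative weights
$\mathbf w_n=(w_{ni})_{i=1}^n$ with sum one, the vote at $x$ is
\[
S_n(x)=\sum_{i=1}^n w_{ni}\one_{\{Y_{(i)}=1\}}.
\]
The classifier $\hat C_n^{\mathrm{wnn}}$ chooses class~1 exactly when
$S_n(x)\ge1/2$, and $C^{\mathrm{Bayes}}$ does so exactly when $\eta(x)\ge1/2$.
The regret over a set $\cR\subseteq\R^d$ is
\[
\Reg_n=\PP\{\hat C_n^{\mathrm{wnn}}(X)\ne Y,\ X\in\cR\}
      -\PP\{C^{\mathrm{Bayes}}(X)\ne Y,\ X\in\cR\}.
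\]
We write $\dot\eta$ for the gradient of $\eta$, and use subscripts $j,l$ for
partial derivatives. Our assumptions are as follows.
\begin{enumerate}
\item[(A.1)] $\cR$ is a compact $d$-dimensional submanifold of $\R^d$, with
boundary $\partial\cR$.
\item[(A.2)] $\eta$ is continuous at every point of $\cR$, and
$\cS=\{x\in\cR:\eta(x)=1/2\}$ is nonempty. On some open set
$\mathcal U\supseteq\cS$, the measures $P_1,P_2$ have twice continuously
differentiable Lebesgue densities $f_1,f_2$.
\item[(A.3)] There are $c,\delta_0>0$ with
$\PP(\|X-x\|\le\delta)\ge c\delta^d$ for all $x\in\cR$ and
$0<\delta\le\delta_0$.
\item[(A.4)] $\dot\eta$ does not vanish on $\cS$, and the derivative of
$\eta|_{\partial\cR}$ does not vanish on $\cS\cap\partial\cR$.
\end{enumerate}
By (A.3), the density $\bar f=\pi f_1+(1-\pi)f_2$ is positive on
$\cR\cap\mathcal U$. We shrink $\mathcal U$ so that $\bar f>0$ throughout, and
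use the version $\eta=\pi f_1/\bar f$ there. These are the assumptions of
Samworth (2012), less the moment condition on $X$. Continuity of $\eta$ is
imposed there only at points outside $\mathcal U$, since the densities supply
it at the remaining points of $\cR$.

Put $\kappa=2/d$ and $c_{jl}=\int_{\|v\|\le1}v_jv_l\,dv$, and define, for
$x\in\mathcal U$,
\begin{equation}\label{a}
a(x)=\frac{\sum_{j,l=1}^d c_{jl}\{\eta_j(x)\bar f_l(x)
 +\frac12\eta_{jl}(x)\bar f(x)\}}{\{a_d\bar f(x)\}^{1+\kappa}}.
\end{equation}
If the norm is unchanged by reversing the sign of any one coordinate, as every
$\ell_p$-norm is, then $c_{jl}=0$ for $j\ne l$, and \eqref{a} is the function
used by Samworth. With $\Vol$ denoting surface measure (counting measure when
$d=1$), the constants in~\eqref{gamma} are
\[
B_1=\int_{\cS}\frac{\bar f}{4|\dot\eta|}\,d\Vol>0
\qquad\text{and}\qquad
B_2=\int_{\cS}\frac{\bar f a^2}{|\dot\eta|}\,d\Vol\ge0.
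\]
Finally, let
\[
s_n^2=\sum_{i=1}^n w_{ni}^2,\qquad t_{ni}=\frac{\alpha_i}{n^\kappa},\qquad
t_n=\sum_{i=1}^n w_{ni}t_{ni},\qquad \lambda_n=(s_n^2+t_n^2)^{1/2},
\]
so that $\gamma_n(\mathbf w_n)=B_1s_n^2+B_2t_n^2$. Samworth's class
$W_{n,\beta}$ consists of the weight vectors for which
\begin{gather}
s_n^2\le n^{-\beta},\qquad
\sum_{i>n^{1-\beta}}w_{ni}\le\frac{t_n}{\log n},\label{Wa}\\
t_n^2\le n^{-\beta},\qquad
\sum_{i>n^{1-\beta}}w_{ni}^2\le\frac{s_n^2}{\log n},\qquad
\sum_{i=1}^n w_{ni}^3\le\frac{s_n^3}{\log n}.\label{Wb}
\end{gather}
We shall not need~\eqref{Wb}, and need only the following consequence
of~\eqref{Wa}:
\begin{enumerate}
\item[(W)] $s_n\to0$, and $\sum_{i>k_n}w_{ni}=o(\lambda_n)$ for some sequence
$k_n=o(n)$.
\end{enumerate}

\begin{theorem}\label{ThmMain}
Assume \textup{(A.1)--(A.4)}. For every sequence of weight vectors satisfying
\textup{(W)},
\begin{equation}\label{additive}
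\Reg_n=\gamma_n(\mathbf w_n)+o(s_n^2+t_n^2)
\end{equation}
as $n\to\infty$. For each $\beta\in(0,1/2)$, this holds uniformly over
$\mathbf w_n\in W_{n,\beta}$. In particular, if $B_2>0$, then uniformly over
$\mathbf w_n\in W_{n,\beta}$,
\begin{equation}\label{ratio}
\Reg_n=\gamma_n(\mathbf w_n)\{1+o(1)\}.
\end{equation}
\end{theorem}

The proof explains the form of the constants. Near $x_0\in\cS$, the error
$S_n(x)-\eta(x)$ is close to $\xi_n+a(x_0)t_n$, where $\xi_n$ is the centred
weighted vote of $n$ fair coins. The second moment of this variable is
$s_n^2/4+a(x_0)^2t_n^2$, and its integral against
$\bar f|\dot\eta|^{-1}d\Vol$ is $\gamma_n(\mathbf w_n)$.

Under (W), a normal approximation may be unavailable. For example, let
$k\to\infty$ with $k=o(n)$, give the nearest neighbour weight $k^{-1/2}$, and
divide the remainder equally among the next $k$ neighbours. Then (W) holds, but
a single coin accounts in the limit for half of the variance of $\xi_n$.

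\section{Vanishing bias and general norms}\label{SecCases}

Theorem~1 of Samworth (2012) asserts~\eqref{ratio} even when $B_2=0$, although
its proof arrives at the remainder in~\eqref{additive}. When $B_2=0$,
\eqref{additive} still implies~\eqref{ratio} for weights with $t_n=O(s_n)$.
The next result shows that some such restriction is necessary. This point does
not affect the optimality theorem of that paper, which assumes $B_2>0$.

\begin{proposition}\label{PropZero}
Let $d=1$, let $X$ be uniform on $[-1,1]$ with $\eta(x)=1/2+x/4+x^4/8$, and let
$\cR=[-1/2,1/2]$. Put $w_{ni}=k^{-1}\one_{\{i\le k\}}$, where
$k=\lfloor n^{9/10}\rfloor$. Then \textup{(A.1)--(A.4)} hold, $B_2=0$, and
$\mathbf w_n\in W_{n,1/10}$ for large $n$, but
$\Reg_n/\gamma_n(\mathbf w_n)\to\infty$.
\end{proposition}

The second amendment concerns the terms with $j\ne l$ in~\eqref{a}, which are
absent from the original definition although an arbitrary norm is allowed. To
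see that they matter, take $d=2$ and $\|v\|^2=v_1^2+v_1v_2+v_2^2$, so that
$c_{12}=-c_{22}/2$. Let $X$ be uniform on $[-1,1]^2$, let
$\eta(x)=1/2+(x_1+x_1x_2+x_2^2)/8$, and let $\cR$ be a small disc centred at
the origin. The numerator in~\eqref{a} is
$(c_{12}+c_{22})\bar f/8=c_{22}\bar f/16$. The diagonal terms alone give twice
this value, and so overstate $B_2$ by a factor of four.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{\arabic{equation}}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
It is enough to prove~\eqref{additive} under (W), with $n$ running through any
infinite set of integers. Indeed, a failure of uniformity would produce a
sequence $\mathbf w_n\in W_{n,\beta}$ violating~\eqref{additive}, and such a
sequence satisfies (W). Moreover, \eqref{ratio} follows because
$\gamma_n(\mathbf w_n)\ge\min(B_1,B_2)\lambda_n^2$.

Put $u(x)=\eta(x)-1/2$ and
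$p_n(x)=\PP\{\hat C_n^{\mathrm{wnn}}(x)\ne C^{\mathrm{Bayes}}(x)\}$.
Disagreeing with the Bayes classifier at $x$ raises the conditional error
probability by $2|u(x)|$, so
\begin{equation}\label{regret}
\Reg_n=\int_{\cR}2|u(x)|\,p_n(x)\,d\bar P(x).
\end{equation}
Step~1 expresses the vote in terms of uniform random variables. Step~2 bounds
$p_n$, Step~3 approximates the vote near $\cS$, and Step~4 applies dominated
convergence to~\eqref{regret}.

We write $M$ for a constant, not depending on $n$, $i$, $x$ or $v$, whose value
may change from line to line. The definition of $\alpha_i$ gives
$i^\kappa\le\alpha_i\le3i^\kappa$, and $\alpha_i/i^\kappa\to1+\kappa$ as
$i\to\infty$. In particular, $\lambda_n$ is bounded and
$t_n\le3(k_n/n)^\kappa+3\sum_{i>k_n}w_{ni}$, so (W) implies $\lambda_n\to0$.

\medskip\noindent
\textit{Step} 1: \textit{Reduction to uniform variables.}
Let $Q_x$ be the quantile function of $\|X-x\|$. Let
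$m_x(r)=\PP(Y=1\mid\|X-x\|=r)$, which is an average of $\eta$ over the sphere
of radius $r$ about $x$, and put $h_x=m_x\circ Q_x$. Let $V_1\le\cdots\le V_n$
be the order statistics of $n$ independent uniform variables on $(0,1)$, and
let $U_1,\ldots,U_n$ be further independent uniform variables. The ordered
distances from $x$ have the joint distribution of $Q_x(V_1),\ldots,Q_x(V_n)$.
Given all the distances, the ranking is determined and the labels are
independent, a point at distance $r$ having label~1 with probability $m_x(r)$.
Since $p_n(x)$ depends only on the distribution of $S_n(x)$, we may from now on
take
\begin{equation}\label{rep}
S_n(x)=\sum_{i=1}^n w_{ni}\one_{\{U_i\le h_x(V_i)\}}.
\end{equation}

Fix a compact neighbourhood $K\subseteq\mathcal U$ of $\cS$. We claim that
\begin{equation}\label{hlimit}
v^{-\kappa}\{h_x(v)-\eta(x)\}\to(1+\kappa)a(x)
\quad\text{as }v\downarrow0,\text{ uniformly for }x\in K,
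\end{equation}
and that, for all $v\in(0,1)$,
\begin{equation}\label{hbound}
|h_x(v)-\eta(x)|\le
\begin{cases}
Mv^\kappa,&x\in K,\\
Mv^\kappa+|u(x)|/2,&x\in\cR\setminus K.
\end{cases}
\end{equation}

Let $\Theta=T/\|T\|$, where $T$ is uniform on the unit ball. Polar coordinates
for the norm take the form
$\int_{\R^d}G=d\,a_d\int_0^\infty r^{d-1}\E G(r\Theta)\,dr$. Thus
$\E\Theta_j\Theta_l=(1+\kappa)c_{jl}/a_d$, while $\E\Theta=0$ by symmetry.
Taylor's theorem now gives, uniformly for $x\in K$ as $r\downarrow0$,
\[
m_x(r)-\eta(x)
=\frac{\E[\{\eta(x+r\Theta)-\eta(x)\}\bar f(x+r\Theta)]}{\E\bar f(x+r\Theta)}
=(1+\kappa)a(x)\{a_d\bar f(x)r^d\}^\kappa+o(r^2).
\]
Also $\PP(\|X-x\|\le r)\sim a_d\bar f(x)r^d$, so
$a_d\bar f(x)Q_x(v)^d\sim v$ as $v\downarrow0$, again uniformly on $K$. Taking
$r=Q_x(v)$ proves~\eqref{hlimit}.

The left-hand side of~\eqref{hbound} is at most one, so we need only consider
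$v$ below a fixed positive threshold. The first case then follows
from~\eqref{hlimit}. For the second, continuity and compactness give
$\epsilon>0$ with $|u|\ge2\epsilon$ on $\cR\setminus K$. They also give
$r_0\in(0,\delta_0]$ with $|\eta(x')-\eta(x)|\le\epsilon$ whenever $x\in\cR$
and $\|x'-x\|\le r_0$. If $v\le cr_0^d$, then $Q_x(v)\le r_0$ by (A.3), and
hence $|h_x(v)-\eta(x)|\le\epsilon\le|u(x)|/2$.

\medskip\noindent
\textit{Step} 2: \textit{A fourth moment bound.} We show that
\begin{equation}\label{tail}
p_n(x)\le M\lambda_n^4/u(x)^4\qquad\text{for }x\in\cR\setminus\cS.
\end{equation}
Split the error into noise and conditional bias:
\begin{equation}\label{split}
S_n(x)-\eta(x)=N_n(x)+\sum_{i=1}^n w_{ni}\{h_x(V_i)-\eta(x)\},
\end{equation}
where $N_n(x)=\sum_iw_{ni}[\one_{\{U_i\le h_x(V_i)\}}-h_x(V_i)]$. Given
$V_1,\ldots,V_n$, the terms of $N_n(x)$ are independent, centred and bounded in
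absolute value by $w_{ni}$, so $\E N_n(x)^4\le3s_n^4$. Since $V_i$ has the
$\mathrm{Beta}(i,n+1-i)$ distribution,
$\E V_i^8=\prod_{j=0}^7\frac{i+j}{n+1+j}\le(8i/n)^8$. As $4\kappa\le8$, this
gives
\begin{equation}\label{Vmoment}
\|V_i^\kappa\|_{L^4}\le(8i/n)^\kappa\le64\,t_{ni}.
\end{equation}
If the two classifiers disagree at $x$, then $|S_n(x)-\eta(x)|\ge|u(x)|$, so
\eqref{hbound} and~\eqref{split} imply
\[
|N_n(x)|+M\sum_{i=1}^n w_{ni}V_i^\kappa\ge|u(x)|/2.
\]
By Minkowski's inequality, the left-hand side has $L^4$-norm at most
$M\lambda_n$. Markov's inequality yields~\eqref{tail}.

\medskip\noindent
\textit{Step} 3: \textit{Coupling with fair coins.}
Let $\xi_n=\sum_iw_{ni}(\one_{\{U_i\le1/2\}}-1/2)$. We show that whenever
$x_n\to x_0\in\cS$,
\begin{equation}\label{couple}
\E\bigl|S_n(x_n)-\eta(x_n)-\xi_n-a(x_0)t_n\bigr|=o(\lambda_n).
\end{equation}
We may assume that $x_n\in K$, and we treat the two parts of~\eqref{split} in
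turn.

Given $V_1,\ldots,V_n$, the difference $N_n(x_n)-\xi_n$ is a sum of independent
centred terms with variances at most $w_{ni}^2|h_{x_n}(V_i)-1/2|$. By
\eqref{hbound} and~\eqref{Vmoment}, we have
$\E|h_{x_n}(V_i)-1/2|\le|u(x_n)|+Mt_{ni}$, which tends to zero uniformly for
$i\le k_n$. Therefore
\[
\E\{N_n(x_n)-\xi_n\}^2\le o(s_n^2)+\Bigl(\sum_{i>k_n}w_{ni}\Bigr)^2
=o(\lambda_n^2).
\]

The $L^1$-distance between the conditional bias and $a(x_0)t_n$ is at most
$\sum_iw_{ni}t_{ni}\E|D_{ni}|$, where
\[
D_{ni}=\frac{h_{x_n}(V_i)-\eta(x_n)}{V_i^\kappa}\cdot
\frac{V_i^\kappa}{t_{ni}}-a(x_0).
\]
By \eqref{hbound} and~\eqref{Vmoment}, $\|D_{ni}\|_{L^4}\le M$ for all $n$ and
$i$. Consider any sequence $i=i_n$ with $\log n\le i\le k_n$. The variable
$nV_i/i$ has mean $n/(n+1)$ and variance at most $1/i$, so $V_i\to0$ and
$V_i^\kappa/t_{ni}\to1/(1+\kappa)$ in probability. By~\eqref{hlimit} and the
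continuity of $a$, we have $D_{ni}\to0$ in probability, and hence in $L^1$. As
the sequence was arbitrary, $\E|D_{ni}|\to0$ uniformly for
$\log n\le i\le k_n$. For $i<\log n$, we use $w_{ni}\le s_n$ and the fact that
the sum of the $\alpha_i$ telescopes. Altogether,
\[
\sum_{i=1}^n w_{ni}t_{ni}\E|D_{ni}|
\le Ms_n\frac{(\log n)^{1+\kappa}}{n^\kappa}+o(t_n)+M\sum_{i>k_n}w_{ni}
=o(\lambda_n),
\]
which proves~\eqref{couple}.

\medskip\noindent
\textit{Step} 4: \textit{Integration across the boundary.}
It suffices to show that every subsequence has a further subsequence along
which~\eqref{additive} holds. We have $\E\xi_n=0$, $\E\xi_n^2=s_n^2/4$ and
$\E\xi_n^4\le3s_n^4$. By Helly's selection theorem, we may therefore assume
that $t_n/\lambda_n\to\tau\in[0,1]$ and that $\xi_n/\lambda_n$ converges in
distribution to some $\xi$. Uniform integrability gives $\E\xi=0$ and
$\E\xi^2=(1-\tau^2)/4$. With $Z(x_0)=\xi+\tau a(x_0)$, it follows that
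\begin{equation}\label{target}
\frac{\gamma_n(\mathbf w_n)}{\lambda_n^2}\to B_1(1-\tau^2)+B_2\tau^2
=\int_{\cS}\frac{\bar f(x_0)}{|\dot\eta(x_0)|}\,\E\{Z(x_0)^2\}\,d\Vol(x_0).
\end{equation}
We must show that $\Reg_n/\lambda_n^2$ has the same limit.

We use $u$ itself as a coordinate. By (A.4) and the inverse function theorem,
each point of $\cS$ has an open neighbourhood in $K$ on which some $\eta_j$
does not vanish and $x\mapsto(y,u(x))$ is a diffeomorphism, where
$y\in\R^{d-1}$ is $x$ with its $j$th coordinate deleted. Call the inverse
$\chi(y,u)$. In such a chart $dx=|\eta_j|^{-1}\,dy\,du$, and on the graph
$\{u=0\}$ we have $d\Vol=|\dot\eta||\eta_j|^{-1}\,dy$. (When $d=1$, there is
no variable $y$.)

Choose finitely many continuous functions $\varphi\ge0$, each compactly
supported in one chart, whose sum is at most one everywhere and equals one near
$\cS$. On the part of $\cR$ where the sum is less than one, $|u|$ is bounded
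away from zero, so by~\eqref{tail} this part contributes $O(\lambda_n^4)$
to~\eqref{regret}. Now fix one $\varphi$. Let $g(y,u)$ be the value of
$\one_{\cR}\varphi\bar f/|\eta_j|$ at $\chi(y,u)$, and set $g=0$ outside the
chart. The substitution $u=\lambda_nz$ gives
\begin{equation}\label{chart}
\frac1{\lambda_n^2}\int_{\cR}2|u|\,p_n\,\varphi\,d\bar P
=\int_{\R^{d-1}}\int_{\R}2|z|\,p_n\bigl(\chi(y,\lambda_nz)\bigr)\,
 g(y,\lambda_nz)\,dz\,dy.
\end{equation}
By~\eqref{tail}, the integrand is at most $M\min(|z|,|z|^{-3})$, and it
vanishes for $y$ outside a fixed bounded set. It is therefore dominated by an
integrable function.

The second part of (A.4) makes $\cS\cap\partial\cR$ a manifold of dimension
$d-2$ (empty when $d=1$), which is $\Vol$-null. Hence $g$ is continuous at
$(y,0)$ for almost every $y$. Fix such a $y$. If $g(y,0)=0$, the inner integral
in~\eqref{chart} tends to zero. Otherwise $x_0=\chi(y,0)$ lies in $\cS$. For
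fixed $z$, the points $x_n=\chi(y,\lambda_nz)$ converge to $x_0$ and satisfy
$\eta(x_n)=1/2+\lambda_nz$, so~\eqref{couple} gives
\[
\frac{S_n(x_n)-1/2}{\lambda_n}\to z+Z(x_0)\qquad\text{in distribution}.
\]
Thus $p_n(x_n)\to\PP[z\{z+Z(x_0)\}<0]$ for all but countably many $z$. By
dominated convergence, Fubini's theorem and the identity~\eqref{key}, the inner
integral tends to $g(y,0)\E\{Z(x_0)^2\}$. Dominated convergence in $y$ then
shows that~\eqref{chart} tends to
\[
\int_{\cS}\varphi(x_0)\frac{\bar f(x_0)}{|\dot\eta(x_0)|}\,
\E\{Z(x_0)^2\}\,d\Vol(x_0).
\]
Summing over $\varphi$ gives the limit in~\eqref{target}, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropZero}]
Here $\cS=\{0\}$, $\bar f=1/2$, $\eta'(0)=1/4$ and $\eta''(0)=0$. Thus
(A.1)--(A.4) hold, $B_1=1/2$ and $B_2=0$. Writing $q=k/n$, we have $s_n^2=1/k$
and $t_n=q^2$, so \eqref{Wa} and~\eqref{Wb} hold with $\beta=1/10$ for large
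$n$, and $\gamma_n(\mathbf w_n)=1/(2k)$.

We use the representation~\eqref{rep}. For $x\in\cR$ and $v\le1/2$,
\[
h_x(v)=\tfrac12\{\eta(x+v)+\eta(x-v)\}\ge\eta(x)+v^4/8.
\]
With probability tending to one, $V_{\lceil k/2\rceil}\ge q/3$ and
$V_k\le1/2$. On this event, \eqref{split} gives
\[
S_n(x)\ge\eta(x)+N_n(x)+2b_n,\qquad\text{where }b_n=(q/3)^4/32.
\]
Since $kq^8\sim n^{1/10}$, we have $\E N_n(x)^2\le1/k=o(b_n^2)$. For
$x\in[-4b_n,0)$, we have $-b_n\le u(x)\le x/8<0$. Chebyshev's inequality
therefore shows that, for large $n$, $p_n(x)\ge1/2$ throughout this interval.
By~\eqref{regret},
\[
\Reg_n\ge\int_{-4b_n}^0\frac{|x|}{16}\,dx=\frac{b_n^2}{2},
\]
and so $\Reg_n/\gamma_n(\mathbf w_n)\ge kb_n^2\to\infty$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Bhattacharya, P. K.} (1974). Convergence of sample paths of normalized
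sums of induced order statistics. \emph{Ann. Statist.} \textbf{2} 1034--1039.

\textsc{Biau, G.} and \textsc{Devroye, L.} (2015). \emph{Lectures on the
Nearest Neighbor Method}. Springer, Cham.

\textsc{Cadre, B.} (2006). Kernel estimation of density level sets.
\emph{J. Multivariate Anal.} \textbf{97} 999--1023.

\textsc{Cannings, T. I.}, \textsc{Berrett, T. B.} and \textsc{Samworth, R. J.}
(2020). Local nearest neighbour classification with applications to
semi-supervised learning. \emph{Ann. Statist.} \textbf{48} 1789--1814.

\textsc{Chaudhuri, K.} and \textsc{Dasgupta, S.} (2014). Rates of convergence
for nearest neighbor classification. In \emph{Advances in Neural Information
Processing Systems} \textbf{27}.

\textsc{Devroye, L.}, \textsc{Gy\"orfi, L.} and \textsc{Lugosi, G.} (1996).
\emph{A Probabilistic Theory of Pattern Recognition}. Springer, New York.

\textsc{D\"oring, M.}, \textsc{Gy\"orfi, L.} and \textsc{Walk, H.} (2018). Rate
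of convergence of $k$-nearest-neighbor classification rule.
\emph{J. Mach. Learn. Res.} \textbf{18}(227) 1--16.

\textsc{Duan, J.}, \textsc{Qiao, X.} and \textsc{Cheng, G.} (2018). Distributed
nearest neighbor classification. arXiv:1812.05005.

\textsc{Hall, P.}, \textsc{Park, B. U.} and \textsc{Samworth, R. J.} (2008).
Choice of neighbor order in nearest-neighbor classification.
\emph{Ann. Statist.} \textbf{36} 2135--2152.

\textsc{Kaufmann, E.} and \textsc{Reiss, R.-D.} (1992). On conditional
distributions of nearest neighbors. \emph{J. Multivariate Anal.} \textbf{42}
67--76.

\textsc{Qiao, W.} (2020). Asymptotics and optimal bandwidth for nonparametric
estimation of density level sets. \emph{Electron. J. Stat.} \textbf{14}
302--344.

\textsc{Samworth, R. J.} (2012). Optimal weighted nearest neighbour
classifiers. \emph{Ann. Statist.} \textbf{40} 2733--2763. Supplement,
DOI:10.1214/12-AOS1049SUPP.

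\textsc{Stone, C. J.} (1977). Consistent nonparametric regression (with
discussion). \emph{Ann. Statist.} \textbf{5} 595--645.

\textsc{Sun, W.}, \textsc{Qiao, X.} and \textsc{Cheng, G.} (2016). Stabilized
nearest neighbor classifier and its statistical properties.
\emph{J. Amer. Statist. Assoc.} \textbf{111} 1254--1265.

\textsc{Xing, Y.}, \textsc{Song, Q.} and \textsc{Cheng, G.} (2019). Benefit of
interpolation in nearest neighbor algorithms. arXiv:1909.11720.

\endgroup
\end{document}
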